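\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\Creg}{\mathfrak{C}}
\newcommand{\Mreg}{\mathfrak{M}}
\newcommand{\Sreg}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Capacity Gap of Marton's Inner Bound for Broadcast Channels With Many Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marton's inner bound is the rate region at which general-purpose broadcast codes, including polar codes, are aimed. This paper determines, to first order, how far that region can be from capacity when there are $m$ receivers. We construct discrete memoryless broadcast channels on which all $m$ receivers can be served simultaneously at nearly their single-user capacity $C$. On these channels Marton's scheme, with a superimposed and binned layer for every subset of receivers, has sum rate at most about $(1+\frac12+\dots+\frac1m)C$. The same holds for its extension to any fixed number of letters. Conversely, on every discrete memoryless broadcast channel, superposition coding with randomly ordered layers and no binning achieves the capacity region scaled by $(1-o(1))\frac{\ln m}{m}$. The worst-case gap of Marton's bound is therefore a factor $(1+o(1))\frac{m}{\ln m}$, only logarithmically better than that of time sharing.
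\end{abstract}

\section{Introduction}

In Cover's broadcast problem~\cite{cover72}, one sender delivers $m$ independent messages to $m$ receivers over a discrete memoryless broadcast channel (DM-BC). The capacity region is known only for special classes. For general channels, the standard achievable region combines superposition with Marton's binning~\cite{marton79,elgamalkim}. Goela, Abbe and Gastpar~\cite{gag} implemented both techniques with polar codes, and Mondelli, Hassani, Sason and Urbanke~\cite{mhsu} extended this to the whole two-receiver Marton region. Such codes are as close to capacity as the region they implement. That region is now known to be suboptimal~\cite{pp18,hll26}, which raises the question of how much it can lose.

\subsection{Overview of Contributions}

Time sharing always achieves a fraction $1/m$ of the capacity region. We show that in the worst case Marton's scheme gains only a logarithmic factor over this. Let $\Har_m=1+\frac12+\dots+\frac1m$.
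\begin{itemize}
\item \emph{An unbounded gap.} There are channels whose sum capacity is about $mC$, while Marton's sum rate is about $\Har_mC$ (Theorem~\ref{thm:gap}). Each is a deterministic broadcast channel followed by identical noisy links. Capacity is approached by repeating every input symbol many times.
\item \emph{A matching guarantee.} On every DM-BC, superposition coding achieves a fraction $(1-o(1))\frac{\ln m}{m}$ of every achievable rate vector. When all receivers can be served simultaneously at their single-user capacities, it achieves the fraction $\Har_m/m$ (Theorem~\ref{thm:guarantee}).
\item \emph{An outer bound for any number of receivers.} The guarantee rests on an outer bound whose auxiliary variables contain independent copies of the channel outputs (Lemma~\ref{lem:outer}).
\end{itemize}

\subsection{Relation to Prior Work}

\subsubsection{Optimality of Marton's Bound}
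Binning is optimal for deterministic channels with any number of receivers~\cite{marton77,pinsker78}, and the polar codes of~\cite{gag} attain this when the outputs are binary. For three receivers, Padakandla and Pradhan~\cite{pp18} showed that coset codes can strictly improve on superposition and binning. For two receivers, Huang, Liu and Liu~\cite{hll26} recently disproved the optimality of Marton's bound. Their computer-assisted argument starts from a two-letter gain of about $3\times10^{-6}$ nats. These are the closest earlier results. To our knowledge, neither a gap growing with $m$ nor a general guarantee of larger order than $1/m$ was known.

\subsubsection{Outer Bounds and Layer Orders}
The two-receiver outer bound of Nair and El Gamal~\cite{neg07} uses the Csisz\'ar sum identity, which compares two outputs at a time. We avoid it by adding artificial outputs, in the spirit of the auxiliary receivers of Gohari and Nair~\cite{gn22}. Mixing the two possible superposition orders goes back to Hajek and Pursley~\cite{hp79}; see also~\cite{ggny}. A harmonic sum produced by symbols that are useful to $j$ receivers at once appears, in a feedback setting, in the work of Maddah-Ali and Tse~\cite{mat12}.

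\subsubsection{Tools}
Our channel uses dependence that cannot be extracted as a common variable. This phenomenon is due to G\'acs and K\"orner~\cite{gk73}, and graphs without dense small subgraphs are a known source of it~\cite{cmrsv}. We also use a one-shot form of Wyner's soft covering~\cite{wyner75} and the counting argument behind Shearer's inequality~\cite{cgfs}.

\subsection{Notation}
We write $[m]=\{1,\dots,m\}$ and $a^+=\max\{a,0\}$. Information is measured in bits, and $\log$ has base $2$. A set used as a subscript denotes a tuple, so $V_S=(V_k)_{k\in S}$. All auxiliary random variables have finite alphabets of unrestricted size.

\section{Model}

\begin{definition}[Channel and Capacity Region]
A DM-BC with $m\ge2$ receivers is a conditional distribution $P_{Y_1\cdots Y_m|X}$ on finite alphabets, used without memory. Receiver $k$ wants a message $M_k$ of rate $R_k$, and the messages are independent and uniform. The capacity region $\Creg$ is the closure of the set of rate vectors achievable with vanishing average error probability. The capacity of the channel from $X$ to $Y_k$ is $C_k$.
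\end{definition}

Let $\cA$ be the family of nonempty subsets of $[m]$, and let $\cD_k=\{A\in\cA:k\in A\}$. A family $\cF\subseteq\cA$ is \emph{upward closed} if it contains all supersets of its members. The empty family is included.

\begin{definition}[Marton's Region]\label{def:marton}
Take a Markov chain $(Q,(U_A)_{A\in\cA})-X-(Y_1,\dots,Y_m)$. Put $U_{>A}=(U_B)_{B\supsetneq A}$ and $e_A=H(U_A|U_{>A},Q)$. Take numbers $r_{A,k}\ge0$ for $k\in A$, put $r_A=\sum_{k\in A}r_{A,k}$, and take $\tilde r_A\ge r_A$. Require
\begin{align}
\sum_{A\in\cF}(\tilde r_A-r_A)&\ge\sum_{A\in\cF}e_A-H(U_\cF|Q)\label{eq:cover}
\end{align}
for every upward closed $\cF$, and
\begin{align}
\sum_{A\in\cD_k\setminus\cF}\tilde r_A&\le\sum_{A\in\cD_k\setminus\cF}e_A-H(U_{\cD_k}|U_\cF,Y_k,Q)\label{eq:pack}
\end{align}
for every $k$ and every upward closed $\cF\subseteq\cD_k$. The region $\Mreg$ is the closure of the set of all resulting vectors $R_k=\sum_{A\ni k}r_{A,k}$. The $\ell$-letter region $\Mreg_\ell$ is $1/\ell$ times the region $\Mreg$ of $\ell$ uses of the channel.
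\end{definition}

Here $Q$ is a time-sharing variable. Layer $A$ has a codebook of rate $\tilde r_A$, is superimposed on all larger layers, and is decoded by the receivers in $A$. Conditions~\eqref{eq:cover} and~\eqref{eq:pack} are the usual covering and packing conditions~\cite{elgamalkim}. For $m=2$ this is Marton's scheme with a common auxiliary. Product distributions show that $\Mreg\subseteq\Mreg_\ell$.

\begin{definition}[Superposition Region]
The region $\Sreg\subseteq\Mreg$ is obtained with two restrictions. First, $\tilde r_A=r_A$ for all $A$. Second, for each value of $Q$, the sets $A$ with nonconstant $U_A$ form a chain under inclusion.
\end{definition}

Under these restrictions an upward closed family meets each chain in an initial segment. By the chain rule, \eqref{eq:cover} then holds automatically and \eqref{eq:pack} becomes
\begin{equation}\label{eq:sup}
\sum_{A\in\cD_k\setminus\cF}r_A\le\sum_{A\in\cD_k\setminus\cF}I(U_A;Y_k|U_{>A},Q).
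\end{equation}

We use one coding theorem from the literature.

\begin{proposition}[Marton~\cite{marton79}, multi-receiver form in {\cite[Ch.~8]{elgamalkim}}]\label{prop:basic}
Let $(U_1,\dots,U_m)-X-(Y_1,\dots,Y_m)$ be a Markov chain. A nonnegative vector $R$ lies in $\Creg$ if, for every nonempty $S\subseteq[m]$,
\[
\sum_{k\in S}R_k<H(U_S)-\sum_{k\in S}H(U_k|Y_k).
\]
\end{proposition}

\section{Channels With a Large Gap}

\subsection{Main Result}

\begin{theorem}[Gap to Capacity]\label{thm:gap}
Fix $m\ge2$, $\ell\ge1$ and $\eta\in(0,1)$. There are an $m$-receiver DM-BC and a number $C>0$ such that
\[
[0,(1-\eta)C]^m\subseteq\Creg\subseteq[0,C]^m,
\]
while every $R\in\Mreg_\ell$ satisfies
\[
R_1+\dots+R_m\le(\Har_m+\eta)\,C .
\]
\end{theorem}

\begin{remark}
The proof never uses the condition $\tilde r_A\ge r_A$. It therefore also covers versions of the scheme in which a layer is superimposed on some of the larger layers and only binned against the others. Such a version changes $e_A$, and the change can be absorbed into $\tilde r_A$.
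\end{remark}

\section{Overview of the Construction}\label{sec:construction}

\subsection{Parameters}
The constants are chosen in the following order.
\begin{enumerate}
\item An integer $\beta\ge m^2$ with $\beta-m^2-\sqrt{\beta+1}>(1-\eta)(\beta+1)$.
\item $c=m2^m+m^2(m+1)\log(8\beta m)$, and an integer $g\ge2(c+2m)/\eta$.
\item $\kappa=2^{m+1}g$ and $N=\beta\kappa$.
\item $\epsilon\in(0,1)$ so small that $2m\tau+m\ell\epsilon\le\eta/2$, where $\tau=(m2^m\ell\epsilon g)^{1/2}$.
\end{enumerate}
We put $C=\epsilon g$.

\subsection{A Locally Sparse Graph With Many Cliques}
In an $m$-partite graph, a \emph{clique} will mean a set of $m$ pairwise adjacent vertices, one in each part.

\begin{lemma}\label{lem:graph}
There is an $m$-partite graph, each part labeled by $\{0,1\}^N$, such that:
\begin{enumerate}
\item[(a)] every set of $v$ vertices with $1\le v\le2^{\kappa/2}$ spans fewer than $4\beta v$ edges;
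\item[(b)] there are at least $2^{mN-\binom m2\kappa-1}$ cliques.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:graph}.
\end{IEEEproof}

Fix such a graph. Let $\mathcal X$ be its set of cliques, and let $f_k(x)\in\{0,1\}^N$ be the label of the vertex of $x$ in part $k$. On a small set of cliques, a short description makes these labels nested.

\begin{lemma}[Nested Labels]\label{lem:nested}
Suppose the cliques in $\mathcal X_0\subseteq\mathcal X$ use at most $2^{\kappa/2}$ vertices in total. Then there is a map $\sigma$ on $\mathcal X_0$, taking at most $(8\beta m)^m$ values, with the following property. For each value of $\sigma$ there is a permutation $\pi$ of $[m]$ such that, on the cliques with that value, $f_{\pi(k+1)}(x)$ is a function of $f_{\pi(k)}(x)$ for all $k<m$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:graph}(a), every nonempty subset of the vertices used contains a vertex with fewer than $8\beta$ neighbors in that subset. Deleting such vertices one at a time orders the vertices so that each has fewer than $8\beta$ later neighbors. List the vertices of a clique $x$ in this order. Let $\sigma(x)$ record the order $\pi$ of their parts and, for each vertex but the last, which of its later neighbors comes next.
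\end{IEEEproof}

\subsection{The Channel}
The input alphabet is $\mathcal X$. Write $F_k=f_k(X)$. For each receiver and each channel use, a fresh function $\phi$ is drawn uniformly from all maps $\{0,1\}^N\to\{0,1\}^g$. Put
\[
Z_k=(\phi,\phi(F_k)).
\]
Receiver $k$ observes $Y_k=Z_k$ with probability $\epsilon$ and an erasure otherwise, independently of everything else. Thus $C_k\le\epsilon g=C$, which gives $\Creg\subseteq[0,C]^m$.

The labels of a uniformly random clique carry almost $mN$ bits, and their dependence is only about $\binom m2\kappa$ bits. If the clique is repeated until every receiver has learned its label, this dependence is paid for once. A single-letter scheme must pay for dependence at every channel use, and one use earns only $\epsilon g$ bits per receiver. Its layers are therefore almost independent. Independent layers perform no better than layers confined to a small set of cliques, where the labels are nested. With nested labels, the layers decoded by at most $j$ receivers deliver at most about $jC$ bits, summed over all receivers. Averaging over $j$ gives $\Har_m$.

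\section{Proof of Theorem~\ref{thm:gap}}

\subsection{Achievability by Repetition}
Let $X$ be uniform on $\mathcal X$, and send it $\nu=\lceil N/C\rceil$ times. Each label has entropy at most $N$, so Lemma~\ref{lem:graph}(b) gives, for nonempty $S$,
\[
H(F_S)\ge|S|N-\tbinom m2\kappa-1\ge|S|\left(N-\tbinom m2\kappa-1\right).
\]
Let $b$ be the number of unerased outputs at receiver $k$. It is binomial with mean $\nu\epsilon\in[N/g,\,N/g+1]$. Given $b$, each wrong label agrees with all these outputs with probability $2^{-bg}$. The conditional entropy is at most the expected logarithm of the number of agreeing labels. By Jensen's inequality,
\[
H(F_k|Y_k^\nu)\le\E\log(1+2^{N-bg})\le1+\E(N-bg)^+\le1+g\sqrt{\nu\epsilon}\le1+\kappa\sqrt{\beta+1},
\]
where the last step uses $g\le\kappa$. Apply Proposition~\ref{prop:basic} to $\nu$ uses of the channel, with $U_k=F_k$. We have $\binom m2\kappa+2\le m^2\kappa$ and $\nu\le\kappa(\beta+1)/C$. So all receivers can simultaneously be given any rate below
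\[
\frac{\kappa(\beta-m^2-\sqrt{\beta+1})}{\nu}\ge\frac{\beta-m^2-\sqrt{\beta+1}}{\beta+1}\,C>(1-\eta)C .
\]
This proves the first claim of the theorem.

\subsection{Two Consequences of Marton's Constraints}
Let $\cD_{k,j}=\{A\in\cD_k:|A|>j\}$. Define $w_j=\frac1j-\frac1{j+1}$ for $j<m$, and $w_m=\frac1m$. Then
\begin{equation}\label{eq:weights}
\sum_{j\ge i}w_j=\frac1i,\qquad\sum_{j=1}^m jw_j=\Har_m .
\end{equation}

\begin{lemma}\label{lem:marton}
On any DM-BC with all $C_k\le\gamma$, every solution of \eqref{eq:cover} and \eqref{eq:pack} satisfies
\begin{align}
\sum_{A\in\cA}e_A-H(U_\cA|Q)&\le m2^m\gamma,\label{eq:dep}\\
\sum_kR_k&\le\sum_{j=1}^mw_j\sum_{k=1}^mI(U_{\cD_k};Y_k|U_{\cD_{k,j}},Q).\label{eq:sumrate}
\end{align}
\end{lemma}
\begin{IEEEproof}
For upward closed $\cF$, put
\[
s(\cF)=\sum_{A\in\cF}(\tilde r_A-e_A)+H(U_\cF|Q).
\]
By \eqref{eq:cover}, $s(\cF)\ge\sum_{A\in\cF}r_A\ge0$. By \eqref{eq:pack} with $\cF=\emptyset$, $s(\cD_k)\le I(U_{\cD_k};Y_k|Q)\le\gamma$. The function $s$ is submodular and nonnegative, so $s(\cF\cap\cF')\le s(\cF)+s(\cF')$.

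The family $\cF_A=\bigcap_{k\in A}\cD_k$ of all supersets of $A$ therefore has $s(\cF_A)\le m\gamma$. By the definition of $e_A$,
\[
\tilde r_A=s(\cF_A)-s(\cF_A\setminus\{A\})\le m\gamma .
\]
Now \eqref{eq:cover} with $\cF=\cA$ gives \eqref{eq:dep}.

Next, take \eqref{eq:pack} with $\cF=\cD_{k,j}$, multiply by $w_j$, and sum over $k$ and $j$. By \eqref{eq:weights}, each $A$ receives total weight $\sum_{k\in A}\sum_{j\ge|A|}w_j=1$. Hence
\[
\sum_kR_k\le s(\cA)\le H(U_\cA|Q)-\sum_{j,k}w_jH(U_{\cD_k}|U_{\cD_{k,j}},Y_k,Q).
\]
Order the sets by decreasing size. Let $h_A$ be the entropy of $U_A$ given $Q$ and all earlier layers. Since conditioning reduces entropy,
\[
H(U_{\cD_k}|U_{\cD_{k,j}},Q)\ge\sum_{A\ni k,\,|A|\le j}h_A .
\]
The weighted sum of the right sides is $\sum_Ah_A=H(U_\cA|Q)$. Combining the last two displays gives \eqref{eq:sumrate}.
\end{IEEEproof}

\subsection{Independent Layers}

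\begin{lemma}\label{lem:independent}
Let $(\xi_A)_{A\subseteq[m]}$ be independent finite random variables, and let $X\in\mathcal X$ be a function of them. Fix $j\in[m]$. Put $T_k=(\xi_A:k\in A,\ |A|\le j)$ and $W=(\xi_A:|A|>j)$. Then
\[
\sum_{k=1}^mI(T_k;Z_k|W)\le jg+c .
\]
\end{lemma}
\begin{IEEEproof}
By independence, conditioning on $\xi_\emptyset$ as well can only increase each term. Fix the values of $W$ and $\xi_\emptyset$. From now on $A$ ranges over the sets with $1\le|A|\le j$.

\emph{Step 1: reduction to a small set of cliques.}
For each $A$, draw a list $\mathbf L_A$ of $2^g$ independent copies of $\xi_A$ and a uniform index $\iota_A\in[2^g]$, all independently. Take $\xi_A$ to be entry $\iota_A$ of $\mathbf L_A$. This does not change the distribution of the $\xi_A$.

Let $\mathbf L$ be the collection of lists. By the chain rule and independence,
\[
I(\mathbf L;Z_k)\le\sum_AI\big(\mathbf L_A;\phi(F_k)\,\big|\,\phi,\,(\mathbf L_B,\iota_B)_{B\ne A}\big)\le2^m .
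\]
The last step is Lemma~\ref{lem:list} of Appendix~\ref{app:lemmas}: given the conditioning, $\phi(F_k)$ is a function of $\xi_A$ with at most $2^g$ values. Writing $T_k'=(\iota_A)_{A\ni k}$, we obtain
\begin{equation}\label{eq:step1}
I(T_k;Z_k)\le2^m+I(T'_k;Z_k|\mathbf L).
\end{equation}

Fix $\mathbf L$. Then $X$ takes at most $2^{g(2^m-1)}$ values. Since $m\le2^g$, these cliques use at most $2^{g2^m}=2^{\kappa/2}$ vertices. Let $\sigma=\sigma(X)$ be given by Lemma~\ref{lem:nested}. Then $H(\sigma)\le m\log(8\beta m)$ and
\begin{equation}\label{eq:step1b}
I(T_k';Z_k)\le H(\sigma)+I(T'_k;Z_k|\sigma).
\end{equation}

\emph{Step 2: telescoping along the nested labels.}
Condition on one value of $\sigma$, and let $2^{-\Delta}$ be its probability. Renumber the receivers so that $F_{k+1}$ is a function of $F_k$. The conditional distribution of the indices has Kullback--Leibler divergence $\Delta$ from a product distribution. Hence any two disjoint groups of indices have mutual information at most $\Delta$.

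For $i\in[j]$, define
\[
J_{i,k}=(\iota_A:|A\cap[k]|\ge i),\qquad K_{i,k}=(\iota_A:k\in A,\ |A\cap[k]|=i).
\]
Three facts follow from the definitions. The groups $K_{1,k},\dots,K_{j,k}$ partition $T'_k$. The group $J_{i,k}$ is the disjoint union of $J_{i,k-1}$ and $K_{i,k}$. For $i'>i$, the group $K_{i',k}$ is contained in $J_{i,k-1}$. Therefore
\begin{align*}
I(T'_k;Z_k)&=\sum_{i=1}^jI(K_{i,k};Z_k|K_{i+1,k},\dots,K_{j,k})\\
&\le\sum_{i=1}^j\big[\Delta+I(K_{i,k};Z_k|J_{i,k-1})\big]\\
&=j\Delta+\sum_{i=1}^j\big[I(X;Z_k|J_{i,k-1})-I(X;Z_k|J_{i,k})\big].
\end{align*}
Lemma~\ref{lem:coarse} of Appendix~\ref{app:lemmas}, applied for each value of $J_{i,k}$, gives
\[
I(X;Z_{k+1}|J_{i,k})\le I(X;Z_k|J_{i,k}).
\]
So for each $i$, the sum of the brackets over $k$ is at most $I(X;Z_1)\le g$. Thus $\sum_kI(T_k';Z_k)\le jg+mj\Delta$ for this value of $\sigma$.

The average of $\Delta$ is $H(\sigma)$. With \eqref{eq:step1} and \eqref{eq:step1b}, the total is at most
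\[
jg+m2^m+m(m+1)\cdot m\log(8\beta m)=jg+c .
\]
\end{IEEEproof}

\subsection{Bounding the Sum Rate}
Consider a solution of \eqref{eq:cover} and \eqref{eq:pack} for $\ell$ uses of the channel. Let $P$ be its distribution and $\ell R$ its rate vector. Lemma~\ref{lem:marton} applies with $\gamma=\ell C$.

\subsubsection{Reduction to one unerased output}
The erasure pattern is independent of all other variables. Let $b$ be the number of unerased outputs among $\ell$. Patterns with $b\ge2$ contribute at most $g\,\E[b(b-1)]\le\ell^2\epsilon^2g$ bits. Writing $Z_{k,i}$ for the variable $Z_k$ at use $i$,
\begin{equation}\label{eq:rare}
I(U_{\cD_k};Y_k^\ell|U_{\cD_{k,j}},Q)\le\epsilon\sum_{i=1}^\ell I(U_{\cD_k};Z_{k,i}|U_{\cD_{k,j}},Q)+\ell^2\epsilon^2g .
\end{equation}

\subsubsection{Reduction to independent layers}
Define
\[
\bar P(q,u,x^\ell)=P(q)\prod_{A\in\cA}P(u_A|u_{>A},q)\;P(x^\ell|u,q),
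\]
completing conditional distributions arbitrarily on null events. Under $\bar P$ the inputs still lie in $\mathcal X$. The divergence $D(P\|\bar P)$ equals the left side of \eqref{eq:dep}. By Pinsker's inequality, $P$ and $\bar P$ are within total variation distance $\tau$.

Each mutual information on the right of \eqref{eq:rare} is a difference of two conditional entropies of the $g$-bit variable $\phi(F_k)$. By Lemma~\ref{lem:cont} of Appendix~\ref{app:lemmas}, it changes by at most $2+2\tau g$ when $P$ is replaced by $\bar P$.

Work under $\bar P$ and fix the value of $Q$. We can write $U_A$ as a function of $(\xi_A,U_{>A})$, and $X^\ell$ as a function of $(\xi_\emptyset,U_\cA)$, with independent finite variables $\xi_A$. It suffices to let $\xi_A$ hold one sample for each value of the conditioning. In the notation of Lemma~\ref{lem:independent}, $U_{\cD_{k,j}}$ is a function of $W$, and $U_{\cD_k}$ is a function of $(T_k,U_{\cD_{k,j}})$. Since $T_k$ is independent of $W$,
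\[
I(U_{\cD_k};Z_{k,i}|U_{\cD_{k,j}})\le I(T_k;Z_{k,i},W)=I(T_k;Z_{k,i}|W).
\]
By Lemma~\ref{lem:independent}, the sum over $k$ is at most $jg+c$.

\subsubsection{Conclusion of the proof}
Insert these bounds into \eqref{eq:sumrate}, divide by $\ell$, and use \eqref{eq:weights}. This gives
\[
\sum_kR_k\le\epsilon g\left(\Har_m+\frac{c+2m}{g}+2m\tau+m\ell\epsilon\right)\le(\Har_m+\eta)C .
\]
The inequality passes to the closure, which proves Theorem~\ref{thm:gap}.\hfill$\blacksquare$

\section{A Guarantee for Superposition Coding}

\subsection{Main Result}

\begin{theorem}[Universal Guarantee]\label{thm:guarantee}
Consider any $m$-receiver DM-BC and any $R\in\Creg$.
\begin{enumerate}
\item[(a)] The region $\Sreg$ contains the vector with coordinates
\[
\frac{\Har_m}{m}\Big(R_k-\sum_{l\ne k}(C_l-R_l)\Big)^+ .
\]
\item[(b)] The region $\Sreg$ contains
\[
\frac{(\ln m-6\ln\ln m-6)^+}{m}\,R .
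\]
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose $[0,(1-\eta)C]^m\subseteq\Creg\subseteq[0,C]^m$. Then part (a) gives a sum rate of at least $\Har_m(1-m\eta)C$ in $\Sreg$. The constant $\Har_m$ in Theorem~\ref{thm:gap} is therefore the best possible for every $m$.
\end{remark}

\begin{corollary}
Let $\theta_m$ be the largest number such that $\theta_m\Creg\subseteq\Mreg$ for every $m$-receiver DM-BC. Then
\[
\frac{\ln m-6\ln\ln m-6}{m}\le\theta_m\le\frac{\Har_m}{m},
\]
so $\theta_m=(1+o(1))\frac{\ln m}{m}$. The same bounds hold with $\Sreg$, or with $\Mreg_\ell$ for any fixed $\ell$, in place of $\Mreg$.
\end{corollary}
\begin{IEEEproof}
Use $\Sreg\subseteq\Mreg\subseteq\Mreg_\ell$, Theorem~\ref{thm:guarantee}(b), and Theorem~\ref{thm:gap} with $\eta\to0$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:guarantee}}

The region $\Sreg$ is closed, and it is convex because of $Q$. With each point it contains all smaller nonnegative vectors. A nonnegative vector $v$ thus lies in $\Sreg$ if $\lambda\cdot v\le\Sigma(\lambda)$ for all $\lambda\ge0$, where
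\[
\Sigma(\lambda)=\max_{R'\in\Sreg}\lambda\cdot R'.
\]

\subsection{An Outer Bound}

\begin{lemma}\label{lem:outer}
Let $R\in\Creg$ and $\delta>0$. There are a Markov chain $(Q,V_1,\dots,V_m)-X-(Y_1,\dots,Y_m)$ and numbers $\Lambda_k(S)\ge0$, defined for $k\notin S$ and nondecreasing in $S$, such that
\begin{align}
I(V_k;Y_k|V_S,Q)&\ge R_k-\delta-\Lambda_k(S),\label{eq:outer1}\\
\sum_{k\notin S}\Lambda_k(S)&\le\sum_{l\in S}(C_l-R_l+\delta).\label{eq:outer2}
\end{align}
\end{lemma}
\begin{IEEEproof}
By Fano's inequality, there is a code of some length $n$ with $I(M_k;Y_k^n)\ge n(R_k-\delta)$ for all $k$. Let $\tilde Y_k^n$ be a further output of the channel to receiver $k$. Given $X^n$, take these copies independent of one another, of the messages, and of the actual outputs. Define
\[
V_k=(M_k,\tilde Y_k^n),\qquad\Lambda_k(S)=\tfrac1nI(M_k;V_S).
\]
Let $Q$ be an independent uniform time index, and put $X=X_Q$ and $Y_k=Y_{k,Q}$. The Markov chain holds, and $\Lambda_k$ is nondecreasing.

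For $k\notin S$,
\begin{align*}
n(R_k-\delta)-n\Lambda_k(S)&\le I(M_k;Y_k^n|V_S)\\
&\le\sum_{i=1}^nI(M_k,Y_k^{i-1};Y_{k,i}|V_S)\\
&=\sum_{i=1}^nI(M_k,\tilde Y_k^{i-1};Y_{k,i}|V_S)\le nI(V_k;Y_k|V_S,Q).
\end{align*}
The equality holds because $Y_k^{i-1}$ and $\tilde Y_k^{i-1}$ have the same conditional distribution given $(X^n,M_k,V_S,Y_{k,i})$. This proves \eqref{eq:outer1}.

The messages are independent, and the copies are conditionally independent given $X^n$. Hence
\[
\sum_{k\notin S}I(M_k;V_S)\le I(M_{[m]\setminus S};V_S)\le I(X^n;\tilde Y_S^n|M_S)\le\sum_{l\in S}I(X^n;\tilde Y_l^n|M_l).
\]
Each term of the last sum equals $I(X^n;Y_l^n)-I(M_l;Y_l^n)\le n(C_l-R_l+\delta)$. This proves \eqref{eq:outer2}.
\end{IEEEproof}

\subsection{Randomly Ordered Layers}

\begin{lemma}\label{lem:race}
Let $(Q,V_1,\dots,V_m)-X-(Y_1,\dots,Y_m)$ be a Markov chain, and let $B\subseteq[m]$ have size $s\ge1$. Suppose $I(V_k;Y_k|V_S,Q)\ge a_k\ge0$ for all $k\in B$ and $S\subseteq B\setminus\{k\}$. Then, for every $\lambda\ge0$,
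\[
\Sigma(\lambda)\ge\frac{\Har_s}{s}\sum_{k\in B}\lambda_ka_k .
\]
\end{lemma}
\begin{IEEEproof}
Let $E_k$, $k\in B$, be standard exponential variables, independent of one another and of everything else. Call receiver $k$ \emph{alive} at time $t\ge0$ if $a_kE_k>t$. For nonempty $A$, let $p_A$ be the probability that the set of alive receivers equals $A$ at some time. If $p_A>0$, put $\mu_A=(\sum_{k\in A}1/a_k)^{-1}$. Once the alive set is $A$, it stays so for a mean time $\mu_A$, and $k\in A$ leaves next with probability $\mu_A/a_k$.

Let $Q'$ consist of $Q$ and the order in which the receivers leave. If the alive set passes through $A$ and $k$ leaves next, set $U_A=V_k$. Let all other $U_A$ be constant. For each order, the nonconstant layers form a chain. When the alive set passes through $A$, the tuple $U_{>A}$ consists of the $V_l$ of the receivers that have already left. So for every $k\in A$,
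\[
I(U_A;Y_k|U_{>A},Q')\ge p_A\cdot\frac{\mu_A}{a_k}\cdot a_k=p_A\mu_A .
\]
Thus \eqref{eq:sup} holds with $r_A=p_A\mu_A$, and $r_A=0$ when $p_A=0$. Note that $r_A$ is the expected time during which the alive set is $A$. Give layer $A$ to a receiver of largest weight in $A$. Then
\[
\Sigma(\lambda)\ge\E\int_0^\infty\max_{k\text{ alive at }t}\lambda_k\,dt\ge\E\max_{k\in B}\lambda_ka_kE_k ,
\]
where an empty maximum is zero. The right side is a symmetric convex function of the numbers $\lambda_ka_k$. Replacing them all by their average therefore does not increase it. Finally, $\E\max_{k\in B}E_k=\Har_s$.
\end{IEEEproof}

\subsection{Proof of Part (a)}
By Lemma~\ref{lem:outer} and $R_l\le C_l$, the hypothesis of Lemma~\ref{lem:race} holds with $B=[m]$ and
\[
a_k=\Big(R_k-\sum_{l\ne k}(C_l-R_l)-m\delta\Big)^+ .
\]
Letting $\delta\to0$ proves the claim.

\subsection{Proof of Part (b)}
Put $L=\ln m$. The factor in (b) is zero for $L<5$, so assume $L\ge5$. Fix $\lambda\ge0$ with $\lambda\cdot R>0$, scaled so that $\lambda\cdot R=m$. We must show
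\begin{equation}\label{eq:goal}
\Sigma(\lambda)\ge L-6\ln L-6 .
\end{equation}
Serving receiver $k$ alone gives $\Sigma(\lambda)\ge\lambda_kC_k$. We may therefore assume that $\lambda_kR_k\le\lambda_kC_k<L$ for all $k$.

Call $k$ \emph{heavy} if $\lambda_kR_k\ge1-1/L$. The other receivers contribute at most $m-m/L$ to $\lambda\cdot R$, so at least $m/L^2$ receivers are heavy. Let $k_1$ be a heavy receiver of largest weight. Given $k_i$, let $k_{i+1}$ be a heavy receiver of largest weight among those with weight at most $\lambda_{k_i}/(9L)$. Suppose this stops after $b$ receivers. Below we use Lemma~\ref{lem:outer} with a small $\delta$.

\subsubsection{Many different weights}
Suppose $b\ge2L$. Use the single chain $A_i=\{k_i,\dots,k_b\}$ with $U_{A_i}=V_{k_i}$. Put $\Gamma_i=\sum_{i'<i}C_{k_{i'}}$. Then
\[
\lambda_{k_i}\Gamma_i\le L\sum_{d\ge1}(9L)^{-d}\le\tfrac18 .
\]
By Lemma~\ref{lem:outer},
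\[
I(U_{A_i};Y_{k_i}|U_{>A_i},Q)\ge R_{k_i}-\Gamma_i-m\delta .
\]
Give layer $A_i$ to receiver $k_i$, with rate $r_{A_i}=R_{k_i}-2\Gamma_i-m\delta$. For small $\delta$ we have $\lambda_{k_i}r_{A_i}\ge\frac12$, and $r_{A_i}\le C_{k_i}$.

Consider a constraint \eqref{eq:sup} for receiver $k_i$ whose left side is nonzero. Since $\cF$ is upward closed, both sums contain the term for $A_i$. The left side is at most $r_{A_i}+\Gamma_i$, and the right side is at least $R_{k_i}-\Gamma_i-m\delta$. So the constraint holds, and $\Sigma(\lambda)\ge b/2\ge L$.

\subsubsection{Many comparable weights}
Suppose $b<2L$. Every heavy receiver has its weight in one of the intervals $(\lambda_{k_i}/(9L),\lambda_{k_i}]$. Hence one interval contains the weights of a set $\mathcal P$ of $p\ge m/(2L^3)$ heavy receivers. Let $\lambda^*$ be the largest weight in $\mathcal P$. Then $\lambda^*C_l\le9L^2$ for all $l\in\mathcal P$. Put
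\[
s=\left\lfloor\frac{p}{18L^3}\right\rfloor+1\ge\frac{m}{36L^6}.
\]
Choose a uniformly random $s$-element set $B\subseteq\mathcal P$, and a uniformly random $k\in B$. Given $S=B\setminus\{k\}$, the receiver $k$ is uniform on $\mathcal P\setminus S$. By \eqref{eq:outer2},
\[
\E\big[\lambda_k\Lambda_k(B\setminus\{k\})\big]\le\frac{(s-1)(9L^2+\lambda^*\delta)}{p-s+1}\le\frac1L+\lambda^*\delta .
\]
Put $a_k=(R_k-\delta-\Lambda_k(B\setminus\{k\}))^+$. For some choice of $B$,
\[
\frac1s\sum_{k\in B}\lambda_ka_k\ge1-\frac2L-2\lambda^*\delta .
\]
By \eqref{eq:outer1} and the monotonicity of $\Lambda_k$, Lemma~\ref{lem:race} applies to this $B$. Letting $\delta\to0$ gives $\Sigma(\lambda)\ge(1-2/L)\Har_s$. Since $\Har_s\ge\ln s\ge L-6\ln L-\ln36$,
\[
\Sigma(\lambda)\ge L-6\ln L-\ln36-2 .
\]
This implies \eqref{eq:goal} and completes the proof.\hfill$\blacksquare$

\section{Conclusion}

With many receivers, Marton's region can be a vanishing fraction of the capacity region. The worst-case fraction is $(1+o(1))\frac{\ln m}{m}$, and Cover's superposition coding already guarantees it. Binning and fixed multi-letter extensions do not improve it. On the channels constructed here, the lost rate is recovered by binning for the underlying deterministic channel and then repeating each symbol. That binning step is the task performed by the polar codes of~\cite{gag}.

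Several questions remain open. The exact value of $\theta_m$ is not determined here, and the bound in Theorem~\ref{thm:guarantee}(b) improves on time sharing only for very large $m$. Our channels have very large alphabets, so they say nothing about whether Marton's bound is tight for binary inputs. We also do not know whether some computable inner bound is always within a factor $o(m/\ln m)$ of capacity.

\appendices

\section{Entropy Lemmas}\label{app:lemmas}

\begin{lemma}[Coarser Labels]\label{lem:coarse}
Let $F$ and $F'$ take values in $\{0,1\}^N$, with $F'$ a function of $F$. Let $\phi$ be an independent, uniformly random map $\{0,1\}^N\to\{0,1\}^g$. Then $H(\phi(F')|\phi)\le H(\phi(F)|\phi)$.
\end{lemma}
\begin{IEEEproof}
For each possible value $v$ of $F'$, draw $\rho(v)$ from the distribution of $F$ given $F'=v$. Do this independently of $(F',\phi)$. Then $\rho(F')$ has the distribution of $F$. The map $\rho$ is injective, so given $\rho$, the map $\phi\circ\rho$ is uniformly random. Hence
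\[
H(\phi(F)|\phi)=H(\phi(\rho(F'))|\phi)\ge H(\phi(\rho(F'))|\phi,\rho)=H(\phi(F')|\phi).
\]
\end{IEEEproof}

\begin{lemma}[Sampling From a List]\label{lem:list}
Let $\mathbf L$ be a list of $M$ independent and identically distributed variables. Let $\xi$ be a uniformly chosen entry, and let $\psi$ be a function with at most $M$ values. Then $I(\mathbf L;\psi(\xi))\le1$.
\end{lemma}
\begin{IEEEproof}
Let $P$ be the distribution of $\psi(\xi)$, and let $\hat P$ be the empirical distribution of $\psi$ on the list. Sum over the values $y$ with $P(y)>0$. Applying Jensen's inequality twice,
\[
I(\mathbf L;\psi(\xi))=\E D(\hat P\|P)\le\log\sum_y\frac{\E\hat P(y)^2}{P(y)}\le\log\sum_y\Big(P(y)+\frac1M\Big)\le1 .
\]
\end{IEEEproof}

\begin{lemma}[Continuity]\label{lem:cont}
Suppose the distributions of $(G,T)$ and $(G',T')$ are within total variation distance $\tau$, and $G,G'\in\{0,1\}^g$. Then $|H(G|T)-H(G'|T')|\le1+\tau g$.
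\end{lemma}
\begin{IEEEproof}
Couple the pairs so that they differ with probability $\tau'\le\tau$. Let $E$ be the indicator that they differ. Then
\[
H(G|T)\le1+\tau'g+(1-\tau')H(G|T,E=0),
\]
and the last term equals $(1-\tau')H(G'|T',E=0)\le H(G'|T')$. The reverse bound follows by symmetry.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:graph}}\label{app:graph}

Join each pair of vertices in different parts independently with probability $p=2^{-\kappa}$. Put $d=4\beta$. For $1\le v\le2^{\kappa/2}$, the probability that some $v$ vertices span at least $dv$ edges is at most
\[
(m2^N)^v\binom{\binom v2}{dv}p^{dv}\le\Big[m2^N\Big(\frac{evp}{2d}\Big)^{d}\Big]^v\le\big[m2^N2^{-\kappa d/2}\big]^v=(m2^{-N})^v .
\]
So property (a) fails with probability at most $2m2^{-N}$. Since $N\ge m^2\kappa$, this is at most $\frac12p^{\binom m2}$.

The number of cliques has mean $2^{mN}p^{\binom m2}$ and never exceeds $2^{mN}$. Graphs violating (a) therefore contribute at most half of this mean. Some graph satisfying (a) thus has at least $\frac122^{mN}p^{\binom m2}$ cliques, which is (b).\hfill$\blacksquare$

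\end{document}
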